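\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[all]{xy}
\newcommand{\mb}{\mathbf}
\newcommand{\GC}{\mathbf{GrayCat}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\ob}{\mathrm{ob}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{The Gray tensor product has no closed successor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a monoidal structure on the category of $\mathbf{Gray}$-categories which is closed on even one side cannot encode weak transformations, cannot be compatible with the model structure, and cannot be used to define semi-strict 4-categories.  The obstruction previously known required closedness on both sides.
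\end{abstract}

\maketitle

\section*{Introduction}

In dimensions up to three, a manageable form of higher category theory can be built one dimension at a time by enrichment.  Categories are enriched in sets, 2-categories in categories, and $\mb{Gray}$-categories in 2-categories equipped with the Gray tensor product \cite{gray}.  Two features make this sequence useful.  Each stage is general enough, since every bicategory is biequivalent to a 2-category and every tricategory is triequivalent to a $\mb{Gray}$-category \cite{gps}.  Each base of enrichment is also closed, so that the structures at one stage form an example of the next: 2-categories, 2-functors, pseudonatural transformations, and modifications form a $\mb{Gray}$-category.

The question of whether the sequence continues goes back to work on braided monoidal 2-categories in the 1990s \cite{bn, crans}.  The next step requires a monoidal structure on the category $\GC$ of $\mb{Gray}$-categories.  Gurski \cite{gur} showed that strictification of bicategories is a monoidal functor which carries the Cartesian product to the Gray tensor product, and proposed that the missing structure on $\GC$ be sought by studying strictification of tricategories in the same way.

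Several parts of such a structure have been found.  Crans \cite{crans} described a monoidal structure on $\GC$, but it is closed on neither side.  Bourke and Lobbia \cite{bl1, bl2, bl3} constructed closed structures whose internal homs consist of weak transformations, and used them to define several kinds of semi-strict 4-category; these structures are only skew monoidal, meaning that their constraints need not be invertible.  On the negative side, Crans argued informally that closedness is incompatible with the failure of the interchange law.  Bourke and Gurski \cite{bg} proved that a monoidal structure on $\GC$ which is closed on \textit{both} sides can neither capture weak transformations nor give a monoidal model category.

This leaves open the case that the inductive programme actually needs.  A monoidal category is enriched over itself as soon as it is closed on \textit{one} side, and the method of \cite{bg}, which comes from \cite{flk}, says nothing about that case.  It depends on the fact that a tensor product preserving colimits in each variable is determined by a small amount of data, namely a double cocategory and its higher analogues.  If $A \otimes B$ only preserves colimits in $A$, then its dependence on $B$ is unrestricted, and a transformation between functors out of $B$ may carry any amount of auxiliary data in any dimension.  One might hope to use this freedom to repair the skew structures.

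The goal of this paper is to show that no such repair is possible.  Write $[1]$ for the free-living arrow.  We prove in Theorem \ref{main} that, for any monoidal structure on $\GC$ which is closed on at least one side, the square $[1] \otimes [1]$ either commutes strictly or has no zigzag of 2-cells at all between its two composites.  It follows that the internal hom never consists of lax, oplax, or pseudo transformations, and that the tensor product is never compatible with the model structure of \cite{lack}.  It also follows that if the tensor product is triequivalent to the Cartesian product, then its enriched categories already miss a weak 4-category with only two 2-cells.  Finally, strictification of tricategories cannot be monoidal in the sense proposed in \cite{gur}.  Thus the sequence of closed monoidal categories above stops with the Gray tensor product, and the skewness in the work of Bourke and Lobbia is unavoidable.  Our results do not apply to tensor products which are closed on neither side, and we do not settle whether those can be iterated in all dimensions.

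The existence of the skew structures means that any proof has to use the invertibility of the constraints.  We do this by mapping into contractible $\mb{Gray}$-categories whose 2-cells form an arbitrary group $\Gamma$.  A theorem of Kan \cite{kan} shows that the endo-transformations of the constant functor then form a power of $\Gamma$, however complicated their definition may be, and so gives them canonical coordinates.  The associativity isomorphism forces certain coordinates to coincide, and these coincidences are incompatible with a nontrivial naturality 2-cell.  The argument has no counterpart one dimension lower, because the corresponding 2-categories only exist when $\Gamma$ is abelian.

The first section fixes notation and introduces the test objects.  The second section collects the formal consequences of being closed on one side.  The third section studies the 1-cells of $[1] \otimes [1]$, and shows that auxiliary 1-cells cannot be strictly natural unless the square itself commutes.  The fourth section sets up the coordinates and applies the associativity isomorphism.  The last section proves the main theorem and its corollaries.

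\section{Gray-categories}

We need very little of the theory of $\mb{Gray}$-categories, and refer to \cite{gps, gbook} for the full definition.  A $\mb{Gray}$-category has a 2-category of morphisms between any two objects.  Its 1-cells compose strictly, and they act strictly on the hom-2-categories by whiskering.  The two horizontal composites of a pair of 2-cells are related by an invertible 3-cell, and all the axioms for these 3-cells are equations between 3-cells.

\begin{notation}
The category of small $\mb{Gray}$-categories and $\mb{Gray}$-functors is denoted $\GC$; it is complete and cocomplete.  We regard a monoid as a one-object category, and a category as a $\mb{Gray}$-category with only identity 2- and 3-cells.  The ordinal $\{0 < \cdots < n\}$ is written $[n]$, and $1 = [0]$.  For $j < l$, the functor $\delta_{jl}:[1] \rightarrow [2]$ has values $j, l$.  The functors $\sigma, \sigma':[2] \rightarrow [1]$ have values $0,1,1$ and $0,0,1$, respectively.  Thus $\sigma\delta_{01}$, $\sigma\delta_{02}$, $\sigma'\delta_{02}$, and $\sigma'\delta_{12}$ are identities, while $\sigma\delta_{12}$ and $\sigma'\delta_{01}$ are constant.
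\end{notation}

The underlying category functor $U:\GC \rightarrow \mb{Cat}$ is right adjoint to the inclusion.  It also has a right adjoint $\ch$, which inserts a unique 2-cell between any two parallel 1-cells and only identity 3-cells.  In particular, $U$ preserves colimits.

\begin{definition}
For a monoid $\Gamma$, let $K\Gamma$ be the $\mb{Gray}$-category with one object and one 1-cell, whose 2-cells form the monoid $\Gamma$ under vertical composition, and which has exactly one 3-cell between any two 2-cells.
\end{definition}

No commutativity is required here, since the interchange 3-cells exist and satisfy their axioms by uniqueness.  A $\mb{Gray}$-functor $A \rightarrow K\Gamma$ is a function from the 2-cells of $A$ to $\Gamma$ which preserves identities and vertical composition and is invariant under whiskering.  Reading these conditions as a group presentation, we see that $\Gamma \mapsto \GC(A, K\Gamma)$ is a representable functor on groups.  The same is true of $\Gamma \mapsto \GC(A, \ch\,\Gamma)$.  Both $K$ and $\ch$ preserve products.

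\begin{definition}
Let $D$ be a $\mb{Gray}$-category with a chosen object $d$.
\begin{enumerate}
\item We write $\Omega_{1}D$, $\Omega_{2}D$, and $\Omega_{3}D$ for the monoids of endomorphisms of $d$, of its identity 1-cell, and of the identity 2-cell on that 1-cell, respectively.
\item We write $D^{\circ}$ for the full sub-$\mb{Gray}$-category on $d$, and $D' \subseteq D^{\circ}$ for the largest sub-$\mb{Gray}$-category whose only 1-cell is the identity.
\end{enumerate}
\end{definition}

The functor $\Omega_{a}$ is represented by the pointed $\mb{Gray}$-category $L_{a}$ freely generated by one such $a$-cell, so it preserves limits.  The monoid $\Omega_{3}D$ is commutative by the Eckmann-Hilton argument in the 2-category $D(d,d)$.  The next lemma is immediate from the definitions; the fibre of a pointed map means its pullback along the base point.

\begin{lemma}\label{layers}
There are natural pointed $\mb{Gray}$-functors
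\[
D^{\circ} \rightarrow \ch\,\Omega_{1}D, \qquad D' \rightarrow K\Omega_{2}D
\]
which are the identity on 1-cells and on 2-cells, respectively.  The fibre of the first is $D'$.  The fibre of the second is terminal if $\Omega_{3}D$ is trivial.
\end{lemma}

We will also use the following observation to compute pushouts.

\begin{lemma}\label{fibres}
The two functors $\GC/[1] \rightarrow \GC$ which take the fibres over $0$ and over $1$ preserve colimits.
\end{lemma}
\begin{proof}
Given $Y$, adjoin a new object $t$ such that every hom into $t$ is the terminal 2-category and every hom from $t$ to an object of $Y$ is empty.  Place $Y$ over $0$ and $t$ over $1$.  This defines a right adjoint to the fibre over $0$, and the other case is dual.
\end{proof}

\section{Closed structures}

A monoidal structure is \textit{closed on one side} if all the functors $- \otimes B$ have right adjoints, or if all the functors $A \otimes -$ do.  Reversing the tensor product exchanges the two cases, so we fix a monoidal structure on $\GC$ with adjunctions $- \otimes B \dashv [B,-]$.  The associativity constraint then gives natural isomorphisms
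\[
[B \otimes C, X] \cong [B, [C,X]],
\]
which we treat as identifications.  This section records what follows formally from these assumptions.  Lemmas \ref{unit} and \ref{ends} adapt arguments from \cite{bg}.

\begin{lemma}\label{unit}
The unit object $I$ is terminal.
\end{lemma}
\begin{proof}
A natural endomorphism of the identity functor on $\GC$ fixes the generator of the free-living $k$-cell, by induction on $k$, since that generator is the only $k$-cell with its boundary.  By naturality it fixes every cell of every $\mb{Gray}$-category.  Any $e:I \rightarrow I$ is the component at $I$ of the natural endomorphism $- \otimes e$, so $e$ is the identity.  Now $I$ is not empty, because $\varnothing \otimes 1 = \varnothing$.  Hence there is a composite $I \rightarrow 1 \rightarrow I$, and it is the identity.
\end{proof}

We identify $1 \otimes B$ and $B \otimes 1$ with $B$.  There are then projections $\pr_{1} = 1 \otimes {!}$ and $\pr_{2} = {!} \otimes 1$, which give a natural map $A \otimes B \rightarrow A \times B$.  Objects $a \in A$ and $b \in B$ give sections $a \otimes B$ of $\pr_{2}$ and $A \otimes b$ of $\pr_{1}$, and an object $(a,b)$ of $A \otimes B$.

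\begin{definition}
Let $T(B,X)$ be the category $U[B,X]$.  Its objects are the $\mb{Gray}$-functors $B \rightarrow X$.  Its morphisms, which we call \textit{transformations}, are the $\mb{Gray}$-functors $[1] \otimes B \rightarrow X$.
\end{definition}

Since $- \otimes B$ preserves colimits, $\delta_{01} \otimes 1$ and $\delta_{12} \otimes 1$ exhibit $[2] \otimes B$ as the pushout of two copies of $[1] \otimes B$ along $B$.  Two transformations are composed by gluing them to a map out of $[2] \otimes B$ and restricting along $\delta_{02} \otimes 1$.

\begin{remark}\label{example}
Closedness on one side is strictly weaker than closedness on both.  For a set $J$, let $A \cdot J$ be the result of gluing $J$ copies of $A$ along $\ob A$.  Let $A \,\square\, B$ be the funny tensor product, which is the pushout of $A \times \ob B$ and $\ob A \times B$ along $\ob A \times \ob B$.  Then $A \otimes B = (A \cdot \ob B) \,\square\, B$ is a monoidal structure, both triple products being
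\[
\big(A \cdot (\ob B \times \ob C)\big) \,\square\, (B \cdot \ob C) \,\square\, C.
\]
It preserves colimits in $A$ but does not preserve coproducts in $B$.  Here a transformation has a whole family of components at each object.
\end{remark}

Although we do not know what a general transformation looks like, strict natural transformations always give examples.  For a category $B$ and a functor $\nu:[1] \times B \rightarrow B$, let $\tilde{\nu}$ be the composite
\[
[1] \otimes (B \otimes C) \cong ([1] \otimes B) \otimes C \longrightarrow ([1] \times B) \otimes C \stackrel{\nu \otimes 1}{\longrightarrow} B \otimes C.
\]
Its restriction to the copy of $B \otimes C$ at $t \in [1]$ is $\nu(t,-) \otimes 1$.

\begin{lemma}\label{strict}
Let $B$ be a category.  There is a functor
\[
\mathrm{Fun}\big(B, T(C,X)\big) \rightarrow T(B \otimes C, X)
\]
which sends $\Phi$ to its transpose $\overline{\Phi}:B \otimes C \rightarrow X$, and sends a natural transformation of the form $\Phi\nu:[1] \times B \rightarrow T(C,X)$ to the transformation $\overline{\Phi}\tilde{\nu}$.
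\end{lemma}
\begin{proof}
An $n$-simplex in the nerve of the source is a $\mb{Gray}$-functor $[n] \times B \rightarrow [C,X]$, and an $n$-simplex in the nerve of the target is a $\mb{Gray}$-functor $[n] \otimes B \rightarrow [C,X]$.  Restriction along $[n] \otimes B \rightarrow [n] \times B$ is natural in $[n]$, so defines a functor, and it has the stated values.
\end{proof}

\begin{lemma}\label{ends}
Let $n$ be $1$ or $2$.  The maps $0 \otimes B$ and $n \otimes B$ are isomorphisms from $B$ to the fibres of $\pr_{1}:[n] \otimes B \rightarrow [n]$ over $0$ and $n$.
\end{lemma}
\begin{proof}
Let $Z$ and $Z'$ be the fibres of $[1] \otimes B$ and $[2] \otimes B$ over $0$.  Regard the pushout defining $[2] \otimes B$ as a diagram over $[1]$ using $\sigma\,\pr_{1}$.  The second copy of $[1] \otimes B$ then has empty fibre over $0$, so by Lemma \ref{fibres} the map $\delta_{01} \otimes 1$ restricts to an isomorphism $Z \rightarrow Z'$.  Its inverse is the restriction of $\sigma \otimes 1$.  Since $\sigma\delta_{02}$ is also the identity, $\delta_{02} \otimes 1$ and $\delta_{01} \otimes 1$ agree on $Z$.  Composing with $\sigma' \otimes 1$ shows that the identity and $(0 \otimes B)\pr_{2}$ agree on $Z$.  Thus $B \cong Z \cong Z'$.  The other end is treated dually.
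\end{proof}

If $D$ is pointed, then $[B,D]$ is pointed by the constant functor.

\begin{lemma}\label{basepoint}
The inclusion $D^{\circ} \rightarrow D$ induces an isomorphism $\Omega_{a}[B, D^{\circ}] \cong \Omega_{a}[B,D]$.
\end{lemma}
\begin{proof}
An element of $\Omega_{a}[B,D]$ is a $\mb{Gray}$-functor $L_{a} \otimes B \rightarrow D$ which is constant at $d$ on the copy of $B$ at the base point.  It is therefore enough to show that the pointed set $Y = \ob(L_{a} \otimes B)/\ob B$ has one element.  Taking $D$ to be the indiscrete category on a pointed set, we see that the functor represented by $Y$ takes values in monoids, with the constant map as unit.  So there is a map $Y \rightarrow Y \vee Y$ whose composites with both projections are the identity.  Every element of $Y \vee Y$ is sent to the base point by one of the projections, so $Y$ is trivial.
\end{proof}

\section{The square}

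Let $S = [1] \otimes [1]$.  In this section we study the 1-cells of $S$, and prove half of the main theorem.  By Lemma \ref{ends}, $S$ has four objects, and the four inclusions of $[1]$ give the 1-cells below.
\[
\xymatrix{
(0,0) \ar[r]^{g_{0}} \ar[d]_{f_{0}} & (0,1) \ar[d]^{f_{1}} \\
(1,0) \ar[r]_{g_{1}} & (1,1)
}
\]
Write $u = g_{1}f_{0}$ and $v = f_{1}g_{0}$.  The same lemma shows that the four endomorphism 2-categories of $S$, and the two hom-2-categories containing $g_{0}$ and $g_{1}$, are terminal.  The projection to $[1] \times [1]$ shows that the only other non-empty homs are those containing $f_{0}$, $f_{1}$, and $u$.  These three can be large, as in Remark \ref{example}.

\begin{definition}
A \textit{rung} is a 1-cell of $S$ parallel to $f_{0}$ or to $f_{1}$, and a \textit{diagonal} is a 1-cell parallel to $u$.  A diagonal has \textit{type 0} if it equals $g_{1}y$ for some rung $y$, and \textit{type 1} if it equals $zg_{0}$ for some rung $z$.  The set of diagonals is denoted $\Lambda$.
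\end{definition}

Given a rung $y$, a 1-cell $w:[1] \rightarrow E$, and a transformation $\theta:[1] \otimes E \rightarrow X$, we obtain a 1-cell $y_{w}(\theta) = \theta\big((1 \otimes w)y\big)$ of $X$.

\begin{lemma}\label{rungs}
\begin{enumerate}
\item Every diagonal has type 0 or type 1, possibly both.
\item For composable transformations, $y_{w}(\theta'\theta) = y_{w}(\theta')\,y_{w}(\theta)$.
\item Evaluation on diagonals is an isomorphism of monoids $\Omega_{1}[[1], \Z] \cong \Z^{\Lambda}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We abbreviate $\delta_{jl} \otimes 1$ to $\delta_{jl}$, and similarly for $\sigma, \sigma'$.  Let $x:(0,c) \rightarrow (1,c')$ be a 1-cell of $S$.  The category $U([2] \otimes [1])$ is generated by the images of $\delta_{01}$ and $\delta_{12}$, and it lies over $[2]$.  Therefore
\[
\delta_{02}x = (\delta_{12}x'')(\delta_{01}x')
\]
for some $x':(0,c) \rightarrow (1,m)$ and $x'':(0,m) \rightarrow (1,c')$ with $c \leq m \leq c'$.  Applying $\sigma$ gives $x = hx'$, where $h$ is the unique 1-cell $(1,m) \rightarrow (1,c')$.  Applying $\sigma'$ gives $x = x''h'$, where $h'$ is the unique 1-cell $(0,c) \rightarrow (0,m)$.  If $x$ is a diagonal, this shows that it has type $m$.  If $x$ is a rung, it shows that $x' = x'' = x$, which implies (2).

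An element of $\Omega_{1}[[1], \Z]$ is a functor $US \rightarrow \Z$ which vanishes on $g_{0}$ and $g_{1}$.  The only composites of two non-identity arrows in $US$ are those of the form $g_{1}y$ and $zg_{0}$.  So such a functor can be chosen freely on diagonals, and its values on rungs are then determined.  By (1) and (2), composition corresponds to pointwise addition.
\end{proof}

A diagonal of both types amounts to a choice of auxiliary components which are strictly natural along a given 1-cell.  The next result shows that this can only happen when the usual components are strictly natural.

\begin{proposition}\label{bothtypes}
If some diagonal has both types, then $u = v$.
\end{proposition}
\begin{proof}
Suppose that $g_{1}y = zg_{0}$.  For any $\theta:F \rightarrow G$ in $T(E,\Z)$ and any 1-cell $w$ of $E$, we then have
\begin{equation}\label{naturality}
G(w) + y_{w}(\theta) = z_{w}(\theta) + F(w).
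\end{equation}
Take $E = [2] \otimes [1]$, and let $w$ be the composite of the evident 1-cells
\[
(0,0) \rightarrow (1,0) \rightarrow (1,1) \rightarrow (2,1).
\]
Let $a, b \in \Z^{\Lambda}$, regarded as endomorphisms of the constant functor in $T([1],\Z)$.  They define a functor $\Phi:[2] \rightarrow T([1],\Z)$ sending $0 \rightarrow 1$ to $a$ and $1 \rightarrow 2$ to $b$, and its transpose satisfies $\overline{\Phi}(w) = a(u) + b(v)$.

Define $\nu, \nu':[1] \times [2] \rightarrow [2]$ by $\nu(t,j) = tj$ and $\nu'(t,j) = \max(j,2t)$.  Then $\Phi\nu$ is a natural transformation from the constant functor to $\Phi$, and $\Phi\nu'$ is one from $\Phi$ to the constant functor.  Every component of their composite is $a+b$.  By Lemma \ref{strict}, we obtain transformations
\[
\theta = \overline{\Phi}\tilde{\nu}:0 \rightarrow \overline{\Phi}, \qquad \theta' = \overline{\Phi}\tilde{\nu}':\overline{\Phi} \rightarrow 0
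\]
in $T(E,\Z)$, where $0$ is the constant functor, such that $\theta'\theta$ depends only on $a+b$.

The map $\tilde{\nu}$ sends $(1 \otimes w)y$ to an endomorphism of $(0,0)$ in $E$, and $\tilde{\nu}'$ sends $(1 \otimes w)z$ to an endomorphism of $(2,1)$.  Both are identities by Lemma \ref{ends}, so $y_{w}(\theta) = 0$ and $z_{w}(\theta') = 0$.  Using Lemma \ref{rungs} and then \eqref{naturality},
\[
z_{w}(\theta'\theta) = z_{w}(\theta) = \overline{\Phi}(w) = a(u) + b(v).
\]
The left side depends only on $a+b$.  Comparing $(a,b) = (c,0)$ with $(a,b) = (0,c)$ gives $c(u) = c(v)$ for every $c \in \Z^{\Lambda}$, so $u = v$.
\end{proof}

\section{Coordinates}

We now turn to 2-cells, which we detect by mapping into $K\Gamma$ for a variable group $\Gamma$.  We begin by recalling Kan's theorem in the form in which it will be used.

\begin{definition}
Let $M$ be a functor from groups to monoids.  It is \textit{representable} if its underlying set-valued functor is.  A \textit{character} of $M$ is a monoid homomorphism $M(\Gamma) \rightarrow \Gamma$ which is natural in $\Gamma$.  A \textit{coordinate} is a character other than the trivial one.
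\end{definition}

Kan \cite{kan} proved that a comonoid $G$ for the free product of groups is freely generated by those elements $x \neq 1$ whose image in $G * G$ is the product of the first and second copies of $x$.  By the Yoneda lemma, these elements are the coordinates of the functor represented by $G$.  So his theorem reads as follows.

\begin{thm}[Kan]\label{kan}
Let $M$ be a representable functor from groups to monoids, and let $P$ be its set of coordinates.  Then the canonical map $M(\Gamma) \rightarrow \Gamma^{P}$ is an isomorphism.
\end{thm}

\begin{corollary}\label{kernel}
Let $\varphi:M \rightarrow M'$ be a natural homomorphism of representable functors, with kernel $N$.
\begin{enumerate}
\item The functor $N$ is representable.  A character of $M$ which is nontrivial on $N$ is determined by its restriction to $N$.
\item If $N$ is trivial, then every coordinate of $M$ has the form $p\varphi$ for some coordinate $p$ of $M'$.
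\end{enumerate}
\end{corollary}
\begin{proof}
Let $P$ be the set of coordinates of $M$, and let $R \subseteq P$ consist of those of the form $p\varphi$.  By the theorem, $N(\Gamma)$ is the subgroup $\Gamma^{P \setminus R}$ of $\Gamma^{P}$.  Both claims follow.
\end{proof}

\begin{definition}
For a $\mb{Gray}$-category $B$ and $a = 1,2,3$, let $M_{a}(B)$ be the functor $\Gamma \mapsto \Omega_{a}[B, K\Gamma]$.
\end{definition}

An element of $M_{a}(B)(\Gamma)$ is a $\mb{Gray}$-functor $L_{a} \otimes B \rightarrow K\Gamma$ which is constant on $B$.  So $M_{a}(B)$ is representable, and for the same reason so is $\Gamma \mapsto \Omega_{a}[B, \ch\,\Gamma]$.  Since $M_{3}(B)$ takes commutative values, Theorem \ref{kan} shows that it is trivial.

A $\mb{Gray}$-functor $s:B \rightarrow \hat{B}$ induces a restriction map $M_{a}(\hat{B}) \rightarrow M_{a}(B)$, and so sends a character $x$ of $M_{a}(B)$ to a character $s_{*}x$ of $M_{a}(\hat{B})$.  The functor $M_{1}(1)$ is trivial, while $M_{2}(1)(\Gamma) = \Gamma$ has the single coordinate $\id$.  We call a character $z$ of $M_{2}(B)$ \textit{normalized} if ${!}_{*}z = \id$.

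Our aim is to describe characters of $M_{a}(B \otimes C)$, for $a = 1,2$, in terms of $B$ and $C$.  Put $D = [C,K\Gamma]$, so that $\Omega_{b}D = M_{b}(C)(\Gamma)$ for each $b$.  By associativity and Lemma \ref{basepoint},
\[
M_{a}(B \otimes C)(\Gamma) = \Omega_{a}[B,D] = \Omega_{a}[B, D^{\circ}].
\]
Let $N_{a}(B,C)$ be the subfunctor $\Gamma \mapsto \Omega_{a}[B,D']$.  Given characters $y$ of $M_{a}(B)$ and $z$ of $M_{2}(C)$, let $y * z$ be the character
\[
\Omega_{a}[B,D'] \longrightarrow \Omega_{a}[B, K\Omega_{2}D] \stackrel{Kz}{\longrightarrow} \Omega_{a}[B,K\Gamma] \stackrel{y}{\longrightarrow} \Gamma
\]
of $N_{a}(B,C)$.  It is trivial if $y$ or $z$ is.  These constructions are natural in $B$ and $C$.  That is, restriction along $s \otimes t$ preserves the subfunctors $N_{a}$, and if $x$ restricts to $y * z$ then $(s \otimes t)_{*}x$ restricts to $s_{*}y * t_{*}z$.  When $C = 1$ we have $N_{a}(B,1) = M_{a}(B)$ and $y * \id = y$.  When $B = 1$ we have $N_{2}(1,C) = M_{2}(C)$ and $\id * z = z$.

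\begin{lemma}\label{decompose}
Let $x$ be a character of $M_{a}(B \otimes C)$ such that $y = (\pr_{1})_{*}x$ is nontrivial.  Then $x$ is determined by its restriction to $N_{a}(B,C)$, and this restriction is $y * z$ for some normalized character $z$ of $M_{2}(C)$.
\end{lemma}
\begin{proof}
Apply the limit-preserving functor $\Omega_{a}[B,-]$ to Lemma \ref{layers}.  This shows that $N_{a}(B,C)$ is the kernel of the first of the maps
\[
\Omega_{a}[B,D^{\circ}] \rightarrow \Omega_{a}[B, \ch\,\Omega_{1}D], \qquad \Omega_{a}[B,D'] \rightarrow \Omega_{a}[B, K\Omega_{2}D].
\]
Since $\Omega_{3}D$ is trivial, it also shows that the second map has trivial kernel.  By Theorem \ref{kan}, $\Omega_{1}D$ and $\Omega_{2}D$ are fixed powers of $\Gamma$.  So both targets are powers of representable functors of $\Gamma$, and hence representable.  The second target is the power of $\Gamma$ indexed by pairs consisting of a coordinate of $M_{a}(B)$ and a coordinate of $M_{2}(C)$.

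Restriction along $\pr_{1} = 1 \otimes {!}$ maps $M_{a}(B) = N_{a}(B,1)$ into $N_{a}(B,C)$.  As $y$ is nontrivial, $x$ is nontrivial on $N_{a}(B,C)$.  By the first part of Corollary \ref{kernel}, $x$ is determined by its restriction.  By the second part, that restriction has the form $y' * z$.  Naturality along $1 \otimes {!}$ now gives $y = y' * {!}_{*}z$.  Hence ${!}_{*}z$ is nontrivial, so it equals $\id$, and $y' = y$.
\end{proof}

\begin{lemma}\label{normalized}
A normalized character $x$ of $M_{2}(B \otimes C)$ is determined by $(\pr_{1})_{*}x$ and $(\pr_{2})_{*}x$.
\end{lemma}
\begin{proof}
The character $y = (\pr_{1})_{*}x$ is normalized, hence nontrivial.  So $x$ is determined by its restriction, which has the form $y * z$.  Naturality along ${!} \otimes 1$ gives $(\pr_{2})_{*}x = \id * z = z$.
\end{proof}

We can now prove the coincidence of coordinates mentioned in the introduction.  Regard $u$ and $v$ as $\mb{Gray}$-functors $[1] \rightarrow S$, and note that each is a section of both projections.

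\begin{proposition}\label{symmetry}
The restriction maps $u^{*}, v^{*}:M_{1}(S) \rightarrow M_{1}([1])$ are equal.
\end{proposition}
\begin{proof}
By Theorem \ref{kan}, it is enough to show that $u_{*}p = v_{*}p$ for each coordinate $p$ of $M_{1}([1])$.  Put $x = u_{*}p$.  Since $(\pr_{1})_{*}x = p$, Lemma \ref{decompose} shows that $x$ restricts to $p * z$ for some normalized character $z$ of $M_{2}([1])$.  The characters $u_{*}z$ and $v_{*}z$ of $M_{2}(S)$ are normalized, and both projections send each of them to $z$.  So $u_{*}z = v_{*}z$ by Lemma \ref{normalized}.

Now consider the characters $(1 \otimes u)_{*}x$ and $(1 \otimes v)_{*}x$ of $M_{1}([1] \otimes S)$.  The first projection sends both to $p$.  Their restrictions to $N_{1}([1],S)$ are $p * u_{*}z$ and $p * v_{*}z$, which agree.  By Lemma \ref{decompose} the two characters are equal.  Finally, for $w = u$ or $v$ we have $\pr_{2}(1 \otimes w)u = w\,\pr_{2}\,u = w$.  Applying $(\pr_{2})_{*}$ therefore gives $u_{*}p = v_{*}p$.
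\end{proof}

\section{The obstruction}

Proposition \ref{symmetry} concerns transformations from the constant functor to itself.  We will first extend it to all transformations between functors $S \rightarrow K\Gamma$, and then deduce the main theorem.  Throughout, $e$ denotes a constant functor.

For any $n$, there is only one $\mb{Gray}$-functor $[n] \rightarrow K\Gamma$.  Thus $T([n],K\Gamma)$ is the group $M_{1}([n])(\Gamma)$, and its elements are precisely the objects of $T([1] \otimes [n], K\Gamma)$.  Let $\mu:[1] \times [1] \rightarrow [1]$ be the minimum function.  For each such object $x$, Lemma \ref{strict} gives a transformation
\[
\theta_{x} = x\tilde{\mu}:e \rightarrow x
\]
in $T([1] \otimes [n], K\Gamma)$.  It is invertible, since it comes from a natural transformation with values in a group.

\begin{proposition}\label{untwist}
The restriction functors $u^{*}, v^{*}:T(S,K\Gamma) \rightarrow T([1],K\Gamma)$ are equal.
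\end{proposition}
\begin{proof}
Write $G$ for the group $T([1],K\Gamma)$.  For $x:S \rightarrow K\Gamma$, put
\[
k(x) = v^{*}(\theta_{x})\,u^{*}(\theta_{x})^{-1} \in G.
\]
Given $\theta:x \rightarrow x'$, Proposition \ref{symmetry} applies to the endomorphism $\theta_{x'}^{-1}\theta\,\theta_{x}$ of $e$, and gives
\begin{equation}\label{twist}
v^{*}(\theta) = k(x')\,u^{*}(\theta)\,k(x)^{-1}.
\end{equation}
It also gives $k(e) = 1$.  We must show that $k(x) = 1$ for all $x$.

Let $E = [1] \otimes [2]$.  For $j = 0,1,2$, let $w_{j}$ be the composite of the evident 1-cells
\[
(0,0) \rightarrow (0,j) \rightarrow (1,j) \rightarrow (1,2).
\]
For $j < l$, we modify $1 \otimes \delta_{jl}:S \rightarrow E$ to a map $s_{jl}$ as follows.  It sends $(0,0)$ to $(0,0)$ and $(1,1)$ to $(1,2)$, and agrees with $1 \otimes \delta_{jl}$ on the other two objects.  On homs from $(0,0)$ to another object we whisker with $(0,0) \rightarrow (0,j)$, and on homs from another object to $(1,1)$ we whisker with $(1,l) \rightarrow (1,2)$.  The only cells of $S$ which end at $(0,0)$ or start at $(1,1)$ are identities, so associativity in $E$ shows that $s_{jl}$ is a $\mb{Gray}$-functor.  By construction,
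\[
s_{jl}u = w_{j}, \qquad s_{jl}v = w_{l}.
\]

Let $x:E \rightarrow K\Gamma$, and put $x_{jl} = x(1 \otimes \delta_{jl})$.  Since $x$ is invariant under whiskering, $xs_{jl} = x_{jl}$.  So $s_{jl}^{*}\theta_{x}$ is a transformation $e \rightarrow x_{jl}$, and \eqref{twist} gives
\[
w_{l}^{*}(\theta_{x}) = k(x_{jl})\,w_{j}^{*}(\theta_{x}).
\]
Comparing the three instances of this equation, we obtain
\begin{equation}\label{cocycle}
k(x_{02}) = k(x_{12})\,k(x_{01}).
\end{equation}

Finally, we claim that $x_{01}$, $x_{12}$, and $x_{02}$ can be prescribed independently.  Let $p$ be a coordinate of $M_{1}([1])$.  A constant functor sends $p$ to the trivial character $1$, because $M_{1}(1)$ is trivial.  So the pair $(\sigma_{*}, \sigma'_{*})$ sends
\[
(\delta_{01})_{*}p \mapsto (p,1), \qquad (\delta_{12})_{*}p \mapsto (1,p), \qquad (\delta_{02})_{*}p \mapsto (p,p).
\]
As $p$ and $jl$ vary, the characters $(\delta_{jl})_{*}p$ are therefore distinct coordinates of $M_{1}([2])$, and the claim follows from Theorem \ref{kan}.  Taking $x_{01} = x_{12} = e$ in \eqref{cocycle}, with $x_{02}$ arbitrary, shows that $k$ is identically $1$.
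\end{proof}

Let $Q$ be the free category on the square of arrows $f_{0}, f_{1}, g_{0}, g_{1}$, so that there is a canonical map $Q \rightarrow S$.

\begin{thm}\label{main}
For every monoidal structure on $\GC$ which is closed on one side, the unit is terminal and exactly one of the following holds.
\begin{enumerate}
\item[(C)] The square commutes: $u = v$ in $[1] \otimes [1]$.
\item[(F)] The square is free: $Q \rightarrow [1] \otimes [1]$ has a retraction.  In particular, $u$ and $v$ are not joined by any zigzag of 2-cells.
\end{enumerate}
\end{thm}
\begin{proof}
The statement is unchanged by reversing the tensor product, so we may use the preceding results.  The two cases exclude each other because $u \neq v$ in $Q$.  Assume that (C) fails.  By Lemma \ref{rungs} and Proposition \ref{bothtypes}, every diagonal $w$ then has exactly one type $\tau(w) \in \{0,1\}$.

For a 2-cell $\alpha:w \Rightarrow w'$ between diagonals, put $x(\alpha) = \tau(w') - \tau(w)$, and let $x$ vanish on all other 2-cells of $S$.  This function is additive under vertical composition.  It is also invariant under whiskering: a 2-cell between diagonals can only be whiskered by identities, and whiskering a 2-cell between rungs by $g_{0}$ or $g_{1}$ produces a 2-cell between diagonals of the same type.  So $x$ is a $\mb{Gray}$-functor $S \rightarrow K\Z$.

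For $w = u$ or $v$, put $r_{w} = \tilde{\mu}(1 \otimes w):S \rightarrow S$, so that $w^{*}(\theta_{x}) = xr_{w}$.  Proposition \ref{untwist} gives
\[
xr_{u} = xr_{v}.
\]
We compute both sides.  The restrictions of $\tilde{\mu}$ to the two ends of $[1] \otimes S$ are $(0 \otimes [1])\pr_{2}$ and the identity.  Hence
\[
r_{w}(t,0) = (0,0), \qquad r_{w}(t,1) = (t,1), \qquad r_{w}(g_{0}) = g_{0}, \qquad r_{w}(g_{1}) = w.
\]
So $r_{w}$ sends the hom containing $f_{0}$ to the terminal 2-category of endomorphisms of $(0,0)$, and it sends the hom containing $f_{1}$ to itself.  Consequently $xr_{w}$ vanishes on 2-cells between rungs.  Moreover, $r_{w}$ sends every diagonal of type 0 to $w$, and every diagonal of type 1 to a diagonal of type 1.  Thus $r_{u}$ preserves types and $xr_{u} = x$, whereas $r_{v}$ sends all diagonals to diagonals of type 1 and $xr_{v} = 0$.

We conclude that $x = 0$, which says that no 2-cell joins diagonals of different types.  Define a functor $US \rightarrow Q$ which fixes $g_{0}$ and $g_{1}$, sends each rung to the arrow $f_{0}$ or $f_{1}$ parallel to it, and sends diagonals of types 0 and 1 to $u$ and $v$.  It identifies the source and target of every 2-cell, so it defines a $\mb{Gray}$-functor $S \rightarrow Q$.  This is the required retraction.
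\end{proof}

Both cases occur: (C) for the usual tensor product of enriched categories, and (F) for the funny tensor product and for Remark \ref{example}.  By naturality, in case (C) every 1-cell of $A$ commutes strictly with every 1-cell of $B$ in $A \otimes B$.  In the four corollaries below, $\otimes$ is any monoidal structure on $\GC$ which is closed on one side.

\begin{corollary}\label{transformations}
Either the components of every 1-cell of every internal hom are strictly natural with respect to 1-cells, or every square of 1-cells in every $\mb{Gray}$-category $X$ underlies a 1-cell of $[[1],X]$.  In particular, the 1-cells of the internal hom are not the lax, oplax, or pseudo transformations, with or without additional data.
\end{corollary}
\begin{proof}
The two alternatives are the transposes of (C) and (F).  Each of the three kinds of weak transformation allows naturality squares which do not commute, and excludes squares whose two composites are not joined by a 2-cell.
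\end{proof}

Lack \cite{lack} constructed a model structure on $\GC$ in which $[1]$ is cofibrant.  Its weak equivalences are the triequivalences, which are the $\mb{Gray}$-functors that are biequivalences on homs and surjective up to biequivalence on objects.  Its trivial fibrations are the $\mb{Gray}$-functors which are surjective on objects, full on 1-cells and 2-cells, and fully faithful on 3-cells.

\begin{corollary}\label{model}
The tensor product does not satisfy the pushout-product axiom for Lack's model structure.
\end{corollary}
\begin{proof}
We may assume that $- \otimes B$ is the side with right adjoints.  The axiom would imply that $- \otimes [1]$ is a left Quillen functor, so that $S$ is cofibrant.  The projection $S \rightarrow [1] \times [1]$ then lifts along the trivial fibration $\ch\,Q \rightarrow [1] \times [1]$.  Any lift separates $u$ from $v$, so we are in case (F).

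Compose the retraction with the functor $Q \rightarrow \Z$ which sends $f_{0}$ to $1$ and the other generators to $0$.  This gives a 1-cell of $[[1],\Z]$, which is invertible by Lemma \ref{rungs}.  So it extends to a map $J \rightarrow [[1],\Z]$ out of the free-living isomorphism.  Factor the triequivalence $1 \rightarrow J$ as a trivial cofibration $1 \rightarrow W$ followed by a trivial fibration, and lift $[1] \rightarrow J$ to $W$.  We obtain maps
\[
S \rightarrow W \otimes [1] \rightarrow \Z
\]
whose composite sends $u$ to $1$ and $v$ to $0$.  But $[1] \rightarrow W \otimes [1]$ is a triequivalence.  So any two parallel 1-cells of $W \otimes [1]$ are joined by a 2-cell, and have the same image in $\Z$.  This is a contradiction.
\end{proof}

Next we consider categories enriched in $(\GC, \otimes)$.  Let $c$ be an object of such a category $\mathcal{X}$.  The \textit{scalars} at $c$ form the monoidal category whose objects are the endomorphisms of $1_{c}$ in the $\mb{Gray}$-category $\mathcal{X}(c,c)$, whose morphisms are the isomorphism classes of 2-cells of $\mathcal{X}(c,c)$ between them, and whose tensor product is composition in $\mathcal{X}(c,c)$.

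\begin{corollary}\label{fourcats}
Suppose that $A \otimes B \rightarrow A \times B$ is a triequivalence for all $A$ and $B$.  Then in every category enriched in $(\GC,\otimes)$, each monoidal category of scalars admits a symmetry.
\end{corollary}
\begin{proof}
The hypothesis excludes (F), so (C) holds.  The composition map $\mathcal{X}(c,c) \otimes \mathcal{X}(c,c) \rightarrow \mathcal{X}(c,c)$ restricts to the identity on both copies of $\mathcal{X}(c,c)$ through $(1_{c},1_{c})$.  Hence $ab = ba$ for any two scalars $a$ and $b$.

Let $A$ be the free-living 2-cell.  In $A \otimes [1]$, its generator can be whiskered with the arrow of $[1]$ on either side.  The two resulting 2-cells are parallel by (C), and they have the same image in $A \times [1]$.  So they are isomorphic by the hypothesis.  It follows that $b\alpha \cong \alpha b$ for every 2-cell $\alpha$ between scalars and every scalar $b$.  Thus the identities $ab = ba$ are natural in each variable, and they form a symmetry.
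\end{proof}

This shows that such enriched categories cannot model all weak 4-categories, whichever definition of those is used.  Consider the monoidal groupoid with two objects $1$ and $a$, with $a \otimes a = 1$, in which each automorphism group consists of the fourth roots of unity, and whose associator is $-1$ at $(a,a,a)$ and trivial elsewhere.  The hexagon axioms say that a braiding is a choice of square root of $-1$ as its component at $(a,a)$; see \cite{js}.  So this monoidal category has a braiding but no symmetry.  A braided monoidal category gives a tricategory with one object and one 1-cell \cite{gps}, and hence a weak 4-category with only identity 4-cells, whose scalars are the original monoidal category.  Scalars depend only on a hom-tricategory and its identity object, so they are invariant under equivalence of weak 4-categories.  This example is therefore not equivalent to any of the enriched categories in Corollary \ref{fourcats}.

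Finally, let $\Gr T$ be the strictification of a tricategory $T$ from \cite{gbook}.  It is a $\mb{Gray}$-category triequivalent to $T$, with the same objects, whose underlying category is free on a graph.  In \cite{gur}, the monoidal structure on strictification of bicategories is given by 2-functors $\mathrm{st}X \otimes \mathrm{st}Y \rightarrow \mathrm{st}(X \times Y)$ which are biequivalences.  The first instance of the analogous map already fails to exist.

\begin{corollary}\label{strictification}
No $\mb{Gray}$-functor $\Gr[1] \otimes \Gr[1] \rightarrow \Gr([1] \times [1])$ is a triequivalence.
\end{corollary}
\begin{proof}
Suppose that $\chi$ is one.  Since $[1]$ is a retract of $\Gr[1]$, the square $S$ is a retract of the source of $\chi$.  In case (F), the source then has two parallel 1-cells which are not joined by 2-cells, and the target does not.  In case (C), the equation $u = v$ gives a single path in the generating graph of the target which passes through the images of both $(0,1)$ and $(1,0)$.  So there is a 1-cell between those images in one direction or the other.  There is none between $(0,1)$ and $(1,0)$ in the source, so $\chi$ is not a biequivalence on homs.
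\end{proof}

\begin{remark}
None of the three hypotheses of Theorem \ref{main} can simply be dropped.  The Gray tensor product has a weakly commuting square one dimension lower, the tensor product of \cite{crans} has one without being closed, and those of \cite{bl1} have one without having invertible constraints.  Any tensor product on $\GC$ with a weakly commuting square must therefore give up either closedness on both sides or the invertibility of its constraints.
\end{remark}

\end{document}
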